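# Exactly Bose-like few-fermion systems

Claude

*Autonomous unpublished manuscript*

**For any fixed $N\ge2$, $N$ ideal fermions have the same canonical heat capacity as $N$ ideal bosons in the same trap if and only if the one-particle levels are nondegenerate and equally spaced. If the bosons may occupy a different trap, agreement at two particle numbers already forces agreement at all particle numbers. An exact even–odd switch is therefore impossible, although an exact switch at $N=2$ exists in every dimension above one.**

**Introduction.** Zhao, Zhou, Li and Dai [1] compared the canonical heat capacities of two to five fermions with those of bosons. They reported that the even systems resemble Bose systems, and suggested simulating bosons with fermions and switching the resemblance on and off through the particle number. Their comparison is qualitative and treats the one-particle levels as a continuum. In this paper we keep the levels discrete and ask when the simulation is exact. For a common trap we give the complete answer, for every particle number, dimension and spin. Parity plays no part in it.

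The difficulty is that equality of the heat capacities is a single nonlinear relation between the one-particle partition functions at $N$ different temperatures. No symmetry, level-counting law or commensurability of the levels is assumed, so a high-temperature expansion need not exist. We obtain one by continuing to complex temperature and using the fact that degeneracies are integers.

Sufficient conditions for Bose–Fermi equivalence have long been known. In the grand canonical ensemble it holds for a constant density of states [2–4]. In the canonical ensemble it holds for equally spaced levels [5,6], because the two excitation spectra then coincide [7]. Whether other spectra qualify is raised in [4,7]. Oscillators in odd dimensions have a different symmetry, which reverses the sign of the temperature [8], and general identities follow from symmetric functions [9,10]. The continuum approximation is known to give spurious zeros at even $N$ [11], while true even–odd effects occur in small metal particles [12]. To our knowledge, the converse of [5–7] has not been proved before.

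**Ideal gases in the canonical ensemble.** By a *trap* we mean an infinite sequence of one-particle levels $0=\epsilon_0\le\epsilon_1\le\cdots$, counted with all degeneracies including spin, such that

$$z(s)=\sum_j e^{-s\epsilon_j}$$

converges for $\operatorname{Re}s>0$. For real $s=\beta=1/k_BT$, the function $z$ is decreasing, is at least $1$, and diverges as $\beta\to0$.

The partition functions of $n$ bosons $(+)$ and $n$ fermions $(-)$ are $Z_n^\pm=P_n^\pm/n!$, where [9]

$$P_n^\pm[z](s)=\sum_{\sigma\in S_n}(\pm1)^{\sigma}\prod_{\text{cycles of }\sigma}z(\ell s).\tag{1}$$

Here $\ell$ is the length of a cycle, and $(-1)^\sigma$ is the sign of the permutation. We write $\kappa_n=(n-1)/2$, so that there are $n\kappa_n$ transpositions. The heat capacities are $C_n^\pm=k_B\beta^2\partial_\beta^2\ln Z_n^\pm$.

Let $f$ and $b$ be the one-particle partition functions of a fermion trap and a boson trap. We call the pair *Bose-like at $n$* if $C_n^-[f]=C_n^+[b]$ on some interval of temperatures. Integrating twice and continuing analytically shows that this is equivalent to

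$$P_n^-[f](s)=\left(a_ne^{-\gamma_ns}\right)^nP_n^+[b](s),\qquad\operatorname{Re}s>0,\tag{2}$$

for some $a_n>0$ and real $\gamma_n$.

A *ladder* is a trap with $\epsilon_j=j\omega$, $\omega>0$. For a ladder [6,7],

$$Z_n^+=\prod_{k=1}^n\frac1{1-e^{-k\omega s}},\qquad Z_n^-=e^{-n\kappa_n\omega s}Z_n^+ .\tag{3}$$

**Theorem 1.** *If a pair of traps is Bose-like at two particle numbers $N>N'\ge1$, then both traps are ladders with the same spacing. Hence the set of particle numbers at which a pair is Bose-like is empty, has one element, or contains every positive integer.*

A trap paired with itself is always Bose-like at $N'=1$. Theorem 1 and Eq. (3) therefore give the following.

**Theorem 2.** *Fix any $N\ge2$. Then $N$ fermions and $N$ bosons in the same trap have equal heat capacities on a temperature interval if and only if the trap is a ladder.*

The next three sections prove Theorem 1. Throughout them, Eq. (2) holds for $n=N$ and $n=N'$.

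**The high-temperature limit.** Take $\beta$ real and write $z_k=z(k\beta)$, so that $1\le z_k\le z_2\le z_1$ for $k\ge2$. In $P_n^\pm/z_1^n$, the identity contributes $1$ and each transposition contributes $\pm z_2/z_1^2$. Any other permutation has either a cycle of length at least three or two cycles of length two, so it contributes at most $z_2/z_1^3$ in modulus. Thus, as $\beta\to0$,

$$\left(P_n^\pm[z]\right)^{1/n}=z_1\pm\kappa_n\frac{z_2}{z_1}+O\!\left(\frac{z_2}{z_1^2}\right).\tag{4}$$

Insert this in the $n$th root of Eq. (2). The leading terms give $f/b\to a_n$, so $a_N=a_{N'}=:a$. They also show that $f(2\beta)/f(\beta)$ is asymptotic to $\rho=b(2\beta)/b(\beta)$. The next terms give

$$f-ae^{-\gamma_n\beta}b=(1+a)\kappa_n\rho+o(\rho),\qquad n=N,N'.$$

Subtracting the two equations,

$$ab\left(e^{-\gamma_{N'}\beta}-e^{-\gamma_N\beta}\right)=(1+a)(\kappa_N-\kappa_{N'})\rho\,[1+o(1)].$$

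The right side is positive for small $\beta$. Consequently

$$\omega:=\frac{\gamma_N-\gamma_{N'}}{\kappa_N-\kappa_{N'}}>0,\qquad\lim_{\beta\to0}\frac{\beta\,b(\beta)^2}{b(2\beta)}=\frac{1+a}{a\omega}.\tag{5}$$

**The constraint from discrete levels.** We now show that $f$ and $b$ are meromorphic in the whole plane. Put $s=\beta+it$ and $\tau=NN'(\gamma_N-\gamma_{N'})>0$, and define

$$M(s)=\max\{|f(s)|,|b(s)|\},\qquad R(s)=\max_{2\le k\le N}M(ks)^{1/k},\qquad w(s)=|1-e^{-\tau s}|.$$

*A pointwise bound.* There is a constant $K$ such that

$$w(s)M(s)^2\le KR(s)^2,\qquad0<\beta\le1.\tag{6}$$

Where $M\le R$, this follows from $w\le2$. Where $M>R$, a permutation that moves $r\ge2$ particles contributes at most $M^{n-r}R^r\le M^{n-2}R^2$ to Eq. (1). Hence

$$P_n^\pm[z]=z^n+O(M^{n-2}R^2),\qquad z=f,b.$$

Let $L=NN'$ and raise Eq. (2) to the power $L/n$. This gives

$$f^L=a^Le^{-L\gamma_ns}\,b^L+O(M^{L-2}R^2),\qquad n=N,N'.\tag{7}$$

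The error bounds are uniform in the strip $0<\beta\le1$, where $|e^{-L\gamma_ns}|$ lies between two positive constants. Subtracting the two equations yields $w|b|^L=O(M^{L-2}R^2)$. Either equation then gives the same bound for $w|f|^L$. Dividing by $M^{L-2}$ proves Eq. (6).

*Three averages.* For a nonnegative continuous function $F$, let

$$\langle F\rangle_\beta=\limsup_{\Theta\to\infty}\frac1{2\Theta}\int_{-\Theta}^{\Theta}F(\beta+it)\,dt .$$

This average is subadditive and obeys the Cauchy–Schwarz inequality. The average of $F(ks)$ at $\beta$ equals $\langle F\rangle_{k\beta}$.

First consider $I(\beta)=\langle M^{2/3}\rangle_\beta$. In the strip, $w\ge2e^{-\tau/2}|\sin(\tau t/2)|$, so $\langle w^{-2/3}\rangle_\beta$ is bounded uniformly. From Eq. (6) and the definition of $R$,

$$M^{2/3}\le K^{1/3}w^{-1/3}R^{2/3},\qquad R^{4/3}\le1+\sum_{k=2}^NM(ks)^{2/3}.$$

The Cauchy–Schwarz inequality then gives a constant $K_1$ with

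$$I(\beta)^2\le K_1\Big[1+\sum_{k=2}^NI(k\beta)\Big],\qquad0<\beta\le1.$$

For $\delta>0$, the number $J_\delta=\sup_{\beta\ge\delta}I(\beta)$ is finite, since $M(s)\le M(\delta)$ when $\beta\ge\delta$. It satisfies

$$J_\delta^2\le\max\{M(1)^{4/3},\,K_1(1+NJ_\delta)\}.$$

This bounds $J_\delta$ independently of $\delta$. Hence $I$ is bounded on $(0,\infty)$.

Second, Eq. (6) and $w\le2$ give, in the strip,

$$wM\le\sqrt{2K}\,R\le\sqrt{2K}\Big[1+\sum_{k=2}^NM(ks)^{2/3}\Big].$$

For $\beta\ge1$ we have $wM\le2M(1)$. So $\langle wM\rangle_\beta$ is also bounded on $(0,\infty)$.

Third, we use $w(2s)\le2w(s)$ and $w(2s)\le2$. In the strip, Eq. (6) gives

$$w(2s)^2M(s)^2\le2Kw(2s)R^2\le2K\Big[w(2s)M(2s)+2+2\sum_{k=3}^NM(ks)^{2/3}\Big].$$

Every term on the right has a bounded average, by the first two estimates. Therefore

$$\sup_{0<\beta\le1}\big\langle\,|(1-e^{-2\tau s})z(s)|^2\,\big\rangle_\beta<\infty,\qquad z=f,b.\tag{8}$$

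*Integer degeneracies.* The next step adapts Fatou's argument for power series with integer coefficients [13]. Collect equal exponents and write

$$(1-e^{-2\tau s})z(s)=\sum_\lambda d_\lambda e^{-\lambda s}.$$

Each $d_\lambda$ is a difference of two degeneracies, and so is an integer. The series converges absolutely and the cross terms average to zero, so the average in Eq. (8) equals $\sum_\lambda d_\lambda^2e^{-2\lambda\beta}$. Letting $\beta\to0$ gives $\sum_\lambda d_\lambda^2<\infty$. Only finitely many $d_\lambda$ can then be nonzero. We conclude that

$$f(s)=\frac{Y_f(s)}{1-e^{-2\tau s}},\qquad b(s)=\frac{Y_b(s)}{1-e^{-2\tau s}},\tag{9}$$

where $Y_f$ and $Y_b$ are finite sums of exponentials.

Both functions are thus meromorphic, with only simple poles, all lying in $(i\pi/\tau)\mathbb Z$. Both have a pole at $s=0$, because they diverge as $\beta\to0$. Equation (2) now holds in the whole plane.

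**The determination of the spectrum.** We first show that $a=1$. For integer $m$ we can write $Y_b(i\pi m/\tau)=\sum_jD_j\xi_j^m$, a finite sum with distinct $\xi_j$ of modulus one. If this vanished for every $m\ge1$, the Vandermonde determinant would force all $D_j=0$. That would contradict $Y_b(0)\ne0$. So $b$ has a pole on the positive imaginary axis.

Let $s_1$ be the lowest point on that axis at which $f$ or $b$ has a pole. Let $r_f$ and $r_b$ be the residues there, which are not both zero. We compare the singularities of Eq. (2), with $n=N$, at two points.

- At $s=s_1$, only the identity permutation gives a pole of order $N$. Hence $|r_f|^N=a^N|r_b|^N$.
- At $s=s_1/N$, both functions are regular at $s,2s,\dots,(N-1)s$, so only the $N$-cycles are singular. Hence $|r_f|=a^N|r_b|$.

It follows that $a^N=a$, and so $a=1$. By Eq. (5) and $f/b\to1$, both functions have residue $1/\omega$ at the origin.

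Now introduce two shifted ladders,

$$\hat b=\frac{e^{-\alpha s}}{1-e^{-\omega s}},\qquad\hat f=\frac{e^{-\alpha's}}{1-e^{-\omega s}}.$$

Choose $\alpha$ so that $\hat b$ and $b$ have the same constant Laurent coefficient at the origin, and set

$$\alpha'=\alpha+\gamma_N-\kappa_N\omega=\alpha+\gamma_{N'}-\kappa_{N'}\omega .$$

The two expressions agree by the definition of $\omega$. By Eq. (3), the pair $(\hat f,\hat b)$ satisfies Eq. (2) for $n=N,N'$ with the same constants as $(f,b)$. Near $s=0$ we may write

$$f=\hat fe^{u},\qquad b=\hat be^{v},$$

where $u=O(s)$ and $v=O(s^2)$ are holomorphic.

Let $\Phi_n^\pm[z]=n^{-1}\ln(P_n^\pm[z]/z^n)$, on the branch that vanishes at $s=0$. Taking the logarithm of Eq. (2) for both pairs and subtracting gives

$$u-v=\big(\Phi_n^+[b]-\Phi_n^+[\hat b]\big)-\big(\Phi_n^-[f]-\Phi_n^-[\hat f]\big).\tag{10}$$

Suppose that $u$ and $v$ do not both vanish identically. We compare lowest Taylor coefficients, as Selfridge and Straus did in recovering a finite set from its sums [14]. Let $m\ge1$ be the lowest order at which the coefficients $(u_m,v_m)$ are not both zero.

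In $P_n^-[\hat f]/\hat f^n$, a transposition contributes $-\omega s/2+O(s^2)$. Replacing $\hat f$ by $f$ multiplies this term by

$$e^{u(2s)-2u(s)}=1+(2^m-2)u_ms^m+O(s^{m+1}).$$

Every other nontrivial permutation contributes $O(s^2)$, and the replacement multiplies its term by $1+O(s^m)$. The same holds for the bosons, with $v$ in place of $u$ and the opposite sign for transpositions. Equation (10) becomes

$$u-v=\frac{\kappa_n\omega}{2}(2^m-2)(u_m+v_m)\,s^{m+1}+O(s^{m+2}),\qquad n=N,N'.\tag{11}$$

At order $s^m$ this gives $u_m=v_m$, so both are nonzero. Since $v_1=0$, we must have $m\ge2$, and therefore $(2^m-2)(u_m+v_m)\ne0$. The left side of Eq. (11) does not depend on $n$. Its coefficient of $s^{m+1}$ then forces $\kappa_N=\kappa_{N'}$, which is false.

Hence $f=\hat f$ and $b=\hat b$. Both lowest levels are zero, so $\alpha=\alpha'=0$. A partition function determines its levels, and so both traps are the ladder of spacing $\omega$. This proves Theorem 1. ∎

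**Mixtures, finite lattices and approximate agreement.** Theorem 2 also holds for a mixture with fixed populations $N_1,\dots,N_r$ in a common orbital trap, provided that some $N_i\ge2$. Put $N=\sum_iN_i$. The sum in Eq. (1) then runs over $S_{N_1}\times\cdots\times S_{N_r}$, and

$$\kappa_N=\frac1N\sum_i\frac{N_i(N_i-1)}2>0.$$

With this value, $n\kappa_n$ still counts the transpositions and the second relation in Eq. (3) remains true. The proof applies with $f=b$ and $N'=1$. The comparison of residues is not needed, since $a=1$ already.

A system with finitely many one-particle levels, say $D\ge N\ge2$, is simpler. Let $\Sigma^2$ be the variance of these levels. At $\beta=0$ the fermion states are samples without replacement, and the boson states are uniformly distributed multisets. The energy variances are respectively

$$N\Sigma^2\,\frac{D-N}{D-1}\qquad\text{and}\qquad N\Sigma^2\,\frac{D+N}{D+1}.$$

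They differ unless $\Sigma=0$. By analyticity, the heat capacities agree on an interval only if all the levels coincide.

Theorem 2 also restricts approximate agreement.

**Corollary.** *Consider all traps with $\underline\epsilon_j\le\epsilon_j\le\overline\epsilon_j$, where $\underline\epsilon$ and $\overline\epsilon$ are fixed traps. Fix $N\ge2$, a temperature window $W=[T_1,T_2]$ with $0<T_1<T_2$, an integer $Q$, and $\eta>0$. There is a $\delta>0$ such that $\max_W|C_N^--C_N^+|<\delta$ implies*

$$|\epsilon_j-j\epsilon_1|<\eta\quad(j\le Q),\qquad\max_W|C_n^--C_n^+|<\eta\quad(n\le Q).$$

*Proof.* Otherwise there is a sequence of counterexamples with $\delta\to0$. Pass to a subsequence along which every level converges. The bound $|e^{-s\epsilon_j}|\le e^{-\beta\underline\epsilon_j}$ makes $z(s)$ converge locally uniformly. By Eq. (1), every $C_n^\pm$ then converges uniformly on $W$. The limiting trap is Bose-like at $N$, so it is a ladder. Both conclusions therefore hold far enough along the subsequence, a contradiction. ∎

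Within such a class, sufficiently close agreement for two particles thus forces close agreement for three and for five.

**The $^3$He gas in a box: an example.** Every level of a spin-$1/2$ atom in a box is degenerate, so the spectrum is not a ladder. By Theorem 2, the gas is not Bose-like at any $N\ge2$ when the bosons have the same parameters, as they do in [1]. By Theorem 1, no other boson trap reproduces it at more than one particle number.

The parity dependence in [1] enters through the replacement $z(k\beta)=x/k^{\nu/2}$. Here $\nu$ is the dimension and $x=gV/\lambda_T^\nu$, with spin degeneracy $g$ and thermal wavelength $\lambda_T$. Equation (1) then makes $Z_N^-$ a polynomial in $x$ with lowest term $(-1)^{N-1}x/N^{\nu/2+1}$. For example,

$$Z_2^-=\tfrac12x\,(x-2^{-\nu/2}).$$

This vanishes at a positive temperature, where the computed heat capacity tends to $-\infty$. An exact heat capacity is proportional to a variance and cannot be negative. Such zeros were identified as spurious in [11].

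The exact gas does have a parity effect, of the kind described by Kubo [12]. Take a rectangular box with nondegenerate orbital levels. As $\beta\to0$, the quantity $\beta\,\partial_\beta\ln z$ stays bounded. Each nontrivial term of $P_N^\pm/z^N$ therefore tends to zero, and so does its image under $\beta\partial_\beta$. The Fermi and Bose entropies thus agree as $T\to\infty$.

At $T=0$, the Bose ground state has degeneracy $N+1$. The Fermi ground state has degeneracy $1$ for even $N$ and $2$ for odd $N$. Hence

$$\int_0^\infty\left(C_N^--C_N^+\right)\frac{dT}T=\begin{cases}k_B\ln(N+1),&N\text{ even},\\[2pt]k_B\ln\dfrac{N+1}2,&N\text{ odd}.\end{cases}\tag{12}$$

By this measure, an even system is further from its Bose counterpart than either odd neighbour is.

A switch of the type proposed in [1] can be arranged at leading order in low temperature. For nondegenerate levels with gaps $\Delta_j=\epsilon_j-\epsilon_{j-1}$, the first excited states give

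$$C_N^-\sim k_B(\beta\Delta_N)^2e^{-\beta\Delta_N},\qquad C_N^+\sim k_B(\beta\Delta_1)^2e^{-\beta\Delta_1}.$$

Choose $\Delta_N=\Delta_1$ for even $N$ and $\Delta_N=2\Delta_1$ for odd $N\ge3$. As $T\to0$, the ratio $C_N^-/C_N^+$ tends to $1$ for every even $N$ and to $0$ for every odd $N\ge3$. Theorem 2 shows that no choice of levels makes such a switch exact on a temperature interval.

**A word on spatial dimensions.** A ladder has $z\propto\beta^{-1}$ at high temperature, with corrections in integer powers of $\beta$. Theorem 2 therefore excludes every harmonic trap with $\nu\ge2$ and every box with $\nu\ne2$. It also excludes the two-dimensional hard-walled rectangle, whose boundary contributes a term in $\beta^{-1/2}$. The two-dimensional equivalence of [2,3] has no exact counterpart there at any fixed $N\ge2$.

With two different traps, higher dimensions do allow an exact switch. Take a $\nu$-dimensional oscillator with arbitrary level spacings $\omega_1,\dots,\omega_\nu$, and set

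$$G_\pm(\beta)=\prod_{i=1}^\nu\frac1{1\mp e^{-\beta\omega_i}}.$$

Give the fermions the states that are even under $\mathbf r\to-\mathbf r$, and the bosons the odd states. With a common zero of energy, $f=(G_++G_-)/2$ and $b=(G_+-G_-)/2$. Then

$$P_2^-[f]-P_2^+[b]=f^2-b^2-f(2\beta)-b(2\beta)=G_+(\beta)G_-(\beta)-G_+(2\beta)=0.\tag{13}$$

This is the oscillator analogue of known identities for Weil representations of finite symplectic groups [15].

For $\nu\ge2$ we have $f\propto\beta^{-\nu}$ at high temperature, so $f$ is not a ladder. By Theorem 1, the pair is Bose-like at $N=2$ and at no other particle number. Adding or removing one particle destroys the equivalence. The example also shows that the two particle numbers in Theorem 1 cannot be reduced to one.

**Summary.** In a common trap, equally spaced nondegenerate levels are necessary as well as sufficient for $N\ge2$ ideal fermions to have the heat capacity of $N$ ideal bosons. With two different traps, the equivalence holds for no particle number, for exactly one, or for all. It never holds for just the even numbers, and the case of exactly one occurs at $N=2$ in every dimension above one. We have not decided whether this case can occur at some $N\ge3$, and the constant $\delta$ in the Corollary is not explicit.
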